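\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\hZ}{\hat{\mathbb Z}}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\KMS}{\mathrm{KMS}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Phase transition in the $GSp_4$-system]{A short proof of the phase transition in the Bost--Connes--Marcolli $GSp_4$-system}
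\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Abouamal's classification of the $\KMS_\beta$ states of the Bost--Connes--Marcolli system of $GSp_4$. For $3<\beta\le4$ we show directly that every $\KMS_\beta$ state dominates $1/e$ times a fixed one, and uniqueness follows. The only analytic inputs are Dirichlet's theorem on primes and the Howe--Moore theorem. The other temperatures are handled by one double counting identity. We also settle the two cases in which existence was left open: there is no $\KMS_1$ state, and there is a $\KMS_3$ state.
\end{abstract}

\maketitle

\section{Introduction}

Bost and Connes \cite{BC} found a $C^*$-dynamical system whose partition function is the Riemann zeta function and whose equilibrium states encode the class field theory of $\Q$. Connes and Marcolli \cite{CM} built an analogue for $GL_2$, and Ha and Paugam \cite{HP} extended the construction to Shimura data. The hard part of classifying the $\KMS_\beta$ states of such a system is the critical interval, where the local factors of the partition function converge but their product does not. For $GL_2$, uniqueness in this interval is due to Laca, Larsen and Neshveyev \cite{LLN}. They prove ergodicity of the underlying measures, extending the method of \cite{Ne02} with the help of the theorem of Clozel, Oh and Ullmo \cite{COU} on Hecke points. Shen \cite{Shen} adapted their method to $GL_n$.

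Abouamal \cite{Ab} treated the Siegel modular variety of degree two. His classification for the $GSp_4$-system has three parts. There is no $\KMS_\beta$ state for $0<\beta<3$ with $\beta\notin\{1,2\}$. For $\beta>4$ the extremal $\KMS_\beta$ states are explicit Gibbs states. For $3<\beta\le4$ there is exactly one $\KMS_\beta$ state. His proof expands several Hecke operators on singular matrices, and then establishes two ergodicity theorems. The first rests on projection formulas and estimates for Dirichlet $L$-functions. The second rests on degree estimates for all double cosets and on the quantitative bounds of \cite{COU}. The sequel \cite{Ab2} takes these results as input, and we know of no other proof.

In this paper we prove all three parts, as Theorems \ref{thm:high}, \ref{thm:low} and \ref{thm:critical}, without using any result of \cite{Ab}. Two observations shorten the argument. First, the measure of the singular matrices is controlled by counting Lagrangian planes in $\Fp^4$ in two ways. This count also rules out $\beta=1$. Second, uniqueness follows from a lower bound: it is enough that every $\KMS_\beta$ state dominate a fixed positive multiple of one particular state. In proving a lower bound we may discard terms. We keep only the $p^3$ cosets of the matrices $\left(\begin{smallmatrix}1&B\\0&p\end{smallmatrix}\right)$, for $p$ in a finite set of large primes with $\sum p^{3-\beta}$ close to $1$. These cosets need only equidistribute pointwise and with no rate, and we deduce this from mixing. Thus the two ergodicity theorems, the projection formulas, the degree estimates and the bounds of \cite{COU} are all avoided.

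Several ingredients are borrowed. The passage from states to measures and the decomposition formula \eqref{eq:decomp} are in substance those of \cite[Section 2]{LLN}. The product measure and the treatment of low temperatures follow \cite{LLN,Ab}. Deducing uniqueness from a uniform lower bound is Doeblin's method for Markov chains; see \cite[Chapter 16]{MT}. Dirichlet's theorem already plays a role in \cite{BC,Ne02}, and Hecke operators of prime multiplier are singled out in the computation of types in \cite{Ne11,Ab2}. Lemma \ref{lem:equi} is a variant of the known equidistribution of Hecke points \cite{COU,EO}. We prove it by Margulis's thickening argument, as in \cite{EM}, followed by an averaging trick of the kind used in \cite{Ve,Lu}. Our contribution is the Lagrangian count (Lemma \ref{lem:singular}) and the lower bound (Proposition \ref{prop:minor}).

\subsection*{Notations and conventions}
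We write $\PP$ for the set of primes, $\Af$ for the finite ad\`eles of $\Q$, and $m_p$ for the component at $p$ of an adelic matrix $m$. For $F\subseteq\PP$, the set $\N(F)$ consists of the positive integers whose prime factors all lie in $F$. The indicator function of a set $Z$ is $\one_Z$. Functions on a quotient $\Gamma\bs Z$ are identified with $\Gamma$-invariant functions on $Z$. Throughout, $\beta>0$ and $\infty\cdot0=0$.

\section*{Background}

\subsection{Equilibrium states and groupoids}
A state $\phi$ of a $C^*$-dynamical system $(\mathcal A,\sigma)$ is a \emph{$\KMS_\beta$ state} if it is $\sigma$-invariant and $\phi(ab)=\phi(b\,\sigma_{i\beta}(a))$ for all analytic $a,b$. If $\sigma_t$ is implemented by $e^{itH}$ in a nondegenerate representation $\pi$ and $\Tr e^{-\beta H}<\infty$, then the \emph{Gibbs state} $\Tr(\pi(\cdot)e^{-\beta H})/\Tr e^{-\beta H}$ is a $\KMS_\beta$ state.

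\begin{thm}[{\cite[Corollary 1.2 and Theorem 1.3]{Ne13}}]\label{thm:groupoid}
Let $\mathcal G$ be a second countable locally compact Hausdorff \'etale groupoid, $\kappa$ a continuous real cocycle on $\mathcal G$, and $\sigma_t(a)=e^{it\kappa}a$. A $\KMS_\beta$ state of $C_r^*(\mathcal G)$ restricts on $C_0(\mathcal G^{(0)})$ to a quasi-invariant probability measure with Radon--Nikodym cocycle $e^{-\beta\kappa}$. If such a measure gives mass zero to the points with nontrivial isotropy, then it has exactly one extension to a $\KMS_\beta$ state, namely its composition with the conditional expectation onto $C_0(\mathcal G^{(0)})$.
\end{thm}

The reference treats the full algebra. The reduced case follows because the conditional expectation factors through $C_r^*(\mathcal G)$.

\subsection{Mixing and primes in progressions}
We use two classical theorems.

\begin{thm}[Howe--Moore \cite{HM}; see also {\cite[Chapter III]{BM}}]\label{thm:HM}
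Let $\Lambda$ be a lattice in a connected noncompact simple Lie group $H$ with finite center, and give $\Lambda\bs H$ its invariant probability measure. For $\rho\in L^1(\Lambda\bs H)$ and $\psi\in L^\infty(\Lambda\bs H)$,
\[
\int\rho(x)\psi(xh)\,dx\longrightarrow\int\rho\int\psi\qquad\text{as }h\to\infty\text{ in }H.
\]
\end{thm}

The usual statement is for $L^2$ functions, and this form follows by approximating $\rho$.

\begin{thm}[Dirichlet; see {\cite[Chapter VI]{Se}}]\label{thm:Dir}
If $a$ and $N$ are coprime, then $\sum_{p\equiv a\ (N)}1/p=\infty$.
\end{thm}

\section{The Bost--Connes--Marcolli system of $GSp_4$}

\subsection{The symplectic group}
Let $\Omega=\left(\begin{smallmatrix}0&1_2\\-1_2&0\end{smallmatrix}\right)$ and $\omega(v,w)=v^t\Omega w$. For a commutative ring $R$ put
\[
M(R)=MSp_4(R)=\{m\in\Mat_4(R): m^t\Omega m=\lambda(m)\Omega\text{ for some }\lambda(m)\in R\},
\]
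and let $G(R)=GSp_4(R)$ be its group of units. We write
\begin{gather*}
G^+=\{s\in G(\Q):\lambda(s)>0\},\qquad \Gamma=Sp_4(\Z),\qquad K=G(\hZ),\\
G_\infty=PGSp_4^+(\R)\cong Sp_4(\R)/\{\pm1\}.
\end{gather*}
The following facts are standard. The first two come from strong approximation for $Sp_4$ and the equality $\Af^\times=\Q_{>0}\hZ^\times$; see \cite[Chapters 4, 7 and 8]{PR} for all three.
\begin{enumerate}
\item[(S1)] The reduction map $\Gamma\to Sp_4(\Z/N\Z)$ is onto. We denote its kernel by $\Gamma(N)$.
\item[(S2)] $G(\Af)=G^+K=KG^+$ and $G^+\cap K=\Gamma$.
\item[(S3)] The image of $\Gamma$ in $G_\infty$ is a lattice.
\end{enumerate}

\subsection{Cosets of the Siegel modular group}
For $n\ge1$ and $F\subseteq\PP$ let
\[
S(n)=\{s\in M(\Z):\lambda(s)=n\},\qquad S_F=\bigcup_{n\in\N(F)}S(n),\qquad
\zeta_F(\beta)=\sum_{s\in\Gamma\bs S_F}\lambda(s)^{-\beta},
\]
and write $\zeta_p=\zeta_{\{p\}}$. The involution $s\mapsto ns^{-1}=\Omega^{-1}s^t\Omega$ of $S(n)$ exchanges left and right $\Gamma$-cosets. The next two lemmas are classical.

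\begin{lem}\label{lem:lagr}
The maps $s\mapsto\operatorname{im}(s\bmod p)$ and $s\mapsto\ker(s\bmod p)$ are bijections from $S(p)/\Gamma$ and $\Gamma\bs S(p)$, respectively, onto the set of Lagrangian planes of $\Fp^4$.
\end{lem}

\begin{proof}
A unimodular alternating form over $\Z$ has a symplectic basis. Hence $s\Gamma\mapsto s\Z^4$ identifies $S(p)/\Gamma$ with the sublattices of $\Z^4$ on which $\omega/p$ is integral and unimodular. These have index $p^2$ and contain $p\Z^4$, so they are exactly the preimages of the Lagrangian planes. For the second map, note that $\ker(s\bmod p)=\operatorname{im}(ps^{-1}\bmod p)$.
\end{proof}

\begin{lem}\label{lem:zeta}
We have $\zeta_F=\prod_{p\in F}\zeta_p$, and $\zeta_p(\beta)$ is the sum of $|\lambda(s)|_p^\beta$ over the cosets $sG(\Z_p)$ contained in $M(\Z_p)\cap G(\Q_p)$. It is infinite for $\beta\le3$, and for $\beta>3$
\begin{equation}\label{eq:zeta}
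\zeta_p(\beta)=\frac{1+p^{1-\beta}}{(1-p^{-\beta})(1-p^{2-\beta})(1-p^{3-\beta})}.
\end{equation}
\end{lem}

\begin{proof}
The first two claims follow from the bijection $G^+/\Gamma\to G(\Af)/K$ given by (S2). The set $\Gamma\bs S(p^l)$ has the usual representatives $\left(\begin{smallmatrix}p^l(D^t)^{-1}&B\\0&D\end{smallmatrix}\right)$; see \cite[\S3.3]{An}. Here $D$ runs, modulo $GL_2(\Z)$ on the left, over the integer matrices with $p^lD^{-1}$ integral. The matrix $B$ runs, modulo $\Sym_2(\Z)D$, over the integer matrices with $B^tD$ symmetric.

Let $D$ have elementary divisors $p^i$ and $p^{i+j}$, so that $l=i+j+k$ with $k\ge0$. There is one class of such $D$ if $j=0$, and there are $(p+1)p^{j-1}$ otherwise. To count the $B$ we may take $D=\diag(p^i,p^{i+j})$. Then $b_{12}=p^jb_{21}$, and $b_{11},b_{21},b_{22}$ are free modulo $p^i,p^i,p^{i+j}$, which gives $p^{3i+j}$ classes. With $z=p^{-\beta}$ we get
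\[
\zeta_p(\beta)=\sum_{k\ge0}z^k\cdot\sum_{i\ge0}(p^3z)^i\cdot\Big(1+(1+p^{-1})\sum_{j\ge1}(p^2z)^j\Big),
\]
and the remaining claims follow.
\end{proof}

\subsection{The $GSp_4$-system}
The group $G^+$ acts diagonally, by left multiplication, on
\[
X=G_\infty\times M(\Af)\supset Y=G_\infty\times M(\hZ),
\]
and $X=G^+Y$. Let $\mathcal G$ be the quotient of $\{(s,y)\in G^+\times Y:sy\in Y\}$ by the action $(\gamma_1,\gamma_2)(s,y)=(\gamma_1s\gamma_2^{-1},\gamma_2y)$ of $\Gamma\times\Gamma$. This quotient does not change if we first divide $G^+$, $\Gamma$ and $Y$ by $\pm1$. Since $\Gamma/\{\pm1\}$ acts freely and properly on $G_\infty$, it is an \'etale groupoid with unit space $\Gamma\bs Y$. The \emph{$GSp_4$-system} is
\[
\mathcal A=C_r^*(\mathcal G),\qquad \sigma_t(a)(s,y)=\lambda(s)^{it}a(s,y).
\]
This is the system for which the theorems of \cite{Ab} are stated; its archimedean factor is the group $G_\infty$, which fibers over the Siegel upper half space. For $y\in Y$ let $G_y=\{s\in G^+:sy\in Y\}$. The regular representation $\pi_y$ on $\ell^2(\Gamma\bs G_y)$ and the Hamiltonian implementing $\sigma$ in it are
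\[
\pi_y(a)\delta_{\Gamma s}=\sum_{s'\in\Gamma\bs G_y}a(s's^{-1},sy)\,\delta_{\Gamma s'},\qquad
H_y\delta_{\Gamma s}=\log\lambda(s)\,\delta_{\Gamma s}.
\]

Let $c$ be one half of the indicator function of a Borel fundamental domain for $\Gamma/\{\pm1\}$ in $G_\infty$, regarded also as a function on $X$. Then $\sum_{\gamma\in\Gamma}c(\gamma x)=1$. To a $\Gamma$-invariant measure $\mu$ on $X$ we always attach the measure $\nu=c\mu$. Its image in $\Gamma\bs X$ is the quotient measure, that is,
\begin{equation}\label{eq:unfold}
\int\psi\,d\mu=\int\sum_{\gamma\in\Gamma}\psi(\gamma x)\,d\nu(x)\qquad(\psi\ge0).
\end{equation}
In particular $\mu$ and $\nu$ have the same $\Gamma$-invariant null sets. Let $\E_\beta$ be the convex set of Radon measures $\mu$ on $X$ such that
\begin{equation}\label{eq:scaling}
\nu(Y)=1,\qquad \mu(sZ)=\lambda(s)^{-\beta}\mu(Z)\quad\text{for $s\in G^+$ and Borel $Z\subseteq X$}.
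\end{equation}

\begin{prop}\label{prop:dict}
The formula $\phi(a)=\int_Ya(1,y)\,d\nu(y)$ defines an affine bijection from $\E_\beta$ onto the set of $\KMS_\beta$ states of $(\mathcal A,\sigma)$.
\end{prop}

\begin{proof}
A measure on $\Gamma\bs Y$ has Radon--Nikodym cocycle $\lambda^{-\beta}$ exactly when its lift to $Y$ by \eqref{eq:unfold} scales as in \eqref{eq:scaling} for $Z,sZ\subseteq Y$. Such a lift extends uniquely to a scaling measure on $X=G^+Y$; compare \cite[Proposition 2.1 and Lemma 2.2]{LLN}. Only scalars have fixed points in $G_\infty$, so $\mathcal G$ has trivial isotropy outside $G_\infty\times\{0\}$. That set is null, because the scalar matrix $2$ fixes it pointwise and has multiplier $4$. Now apply Theorem \ref{thm:groupoid}.
\end{proof}

For a $\Gamma$-invariant function $f$ we put
\[
T_nf(x)=\sum_{s\in\Gamma\bs S(n)}f(sx),\qquad T_n'f(x)=\sum_{s\in S(n)/\Gamma}f(s^{-1}x).
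\]

\begin{lem}\label{lem:transport}
Let $\mu\in\E_\beta$, and let $f,h\ge0$ be $\Gamma$-invariant Borel functions on $X$. Then
\[
\int h\,T_nf\,d\nu=n^\beta\int f\,T_n'h\,d\nu .
\]
\end{lem}

\begin{proof}
The left side equals $\sum_{s\in S(n)}\int(ch)(x)\,(cf)(sx)\,d\mu(x)$. Substituting $y=sx$ and using \eqref{eq:scaling}, we get $n^\beta\sum_{s\in S(n)}\int(ch)(s^{-1}y)\,(cf)(y)\,d\mu(y)$, which is the right side.
\end{proof}

For $F\subseteq\PP$ let $Y_F=\{(g,m)\in Y:m_p\in G(\Z_p)\text{ for all }p\in F\}$.

\begin{cor}\label{cor:transport}
For $\mu\in\E_\beta$, $F\subseteq\PP$ and $\Gamma$-invariant Borel $f\ge0$,
\[
\int_{S_FY_F}f\,d\nu=\sum_{n\in\N(F)}n^{-\beta}\int_{Y_F}T_nf\,d\nu .
\]
\end{cor}

\begin{proof}
Suppose that $s,s'\in S_F$ and that $s^{-1}x$ and $s'^{-1}x$ lie in $Y_F$. Then $s^{-1}s'\in G(\Z_p)$ for $p\in F$. The same holds for $p\notin F$, since there $s,s'\in G(\Z_p)$. So $s\Gamma=s'\Gamma$ by (S2), and therefore $\sum_{n\in\N(F)}T_n'\one_{Y_F}=\one_{S_FY_F}$. Apply Lemma \ref{lem:transport} with $h=\one_{Y_F}$ and sum over $n$.
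\end{proof}

\section{Analysis of the $\KMS_\beta$ states}

\subsection{High temperature region}
We first show that singular matrices can be ignored unless $\beta$ is $2$ or $3$.

\begin{lem}\label{lem:singular}
Let $\beta\notin\{2,3\}$, $\mu\in\E_\beta$ and $p\in\PP$. Then $\lambda(m_p)\ne0$ for $\mu$-almost every $(g,m)\in X$.
\end{lem}

\begin{proof}
For $r\in\{0,1,2\}$ let $Z_r$ be the set of $(g,m)\in Y$ such that $\lambda(m_p)=0$ and $m_p$ has rank $r$ both over $\Q_p$ and modulo $p$. It is stable under left multiplication of $m$ by $K$.

Every $x=(g,m)\in X$ with $\lambda(m_p)=0$ has a $G^+$-translate in some $Z_r$. Indeed, $m_p\Z_p^4$ has a basis of $r\le2$ mutually orthogonal vectors. By Witt's theorem some $h_p\in Sp_4(\Q_p)$ sends them to the first $r$ standard basis vectors. For $q\ne p$ choose nonzero scalars $h_q$, almost all equal to $1$, with $h_qm_q$ integral. Then $(g,hm)\in Z_r$. Writing $h=ks$ with $k\in K$ and $s\in G^+$, we get $sx\in Z_r$. It therefore suffices to prove that $\nu(Z_r)=0$.

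Let $x=(g,m)\in Z_r$ and $s\in S(p)$. The image $W\subset\Fp^4$ of $m_p\bmod p$ is isotropic of dimension $r$. We have $sx\in Z_r$ if and only if $sm_p$ still has rank $r$ modulo $p$, that is, $\ker(s\bmod p)\cap W=0$. Also $s^{-1}x\in Y$ if and only if $W\subseteq\operatorname{im}(s\bmod p)$. In that case $s^{-1}x\in Z_r$, because the rank of $s^{-1}m_p$ modulo $p$ is at least that of $m_p$.

By Lemma \ref{lem:lagr}, on $Z_r$ the function $T_p\one_{Z_r}$ is thus the number $a_r$ of Lagrangian planes meeting $W$ only in $0$, and $T'_p\one_{Z_r}$ is the number $b_r$ of Lagrangian planes containing $W$. A line $\ell$ lies in $p+1$ Lagrangian planes, one for each line of $\ell^\perp/\ell$. Hence there are as many Lagrangian planes as lines, namely $(p+1)(p^2+1)$. Those transverse to a given one are the graphs of the $p^3$ symmetric $2\times2$ matrices. So
\[
a_0=b_0,\qquad (a_1,b_1)=(p^2(p+1),\,p+1),\qquad (a_2,b_2)=(p^3,1).
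\]
Lemma \ref{lem:transport} with $f=h=\one_{Z_r}$ gives $a_r\,\nu(Z_r)=p^\beta b_r\,\nu(Z_r)$. Since $\nu(Z_r)\le1$ and $p^\beta\notin\{1,p^2,p^3\}$, we conclude that $\nu(Z_r)=0$.
\end{proof}

\begin{cor}\label{cor:decomp}
Let $\beta\notin\{2,3\}$, $\mu\in\E_\beta$, and let $F\subset\PP$ be finite. For every $\Gamma$-invariant Borel function $f\ge0$ on $Y$,
\begin{equation}\label{eq:decomp}
\int_Yf\,d\nu=\sum_{n\in\N(F)}n^{-\beta}\int_{Y_F}T_nf\,d\nu .
\end{equation}
In particular,
\begin{equation}\label{eq:mass}
\zeta_F(\beta)\,\nu(Y_F)=1 .
\end{equation}
\end{cor}

\begin{proof}
Let $(g,m)\in Y$ with $\lambda(m_p)\ne0$ for $p\in F$. By (S2), the element of $G(\Af)$ with components $m_p$ for $p\in F$ and $1$ elsewhere equals $sk$ with $s\in G^+$ and $k\in K$. Then $s\in S_F$ and $s^{-1}(g,m)\in Y_F$. By Lemma \ref{lem:singular}, $S_FY_F$ thus has full measure in $Y$, and Corollary \ref{cor:transport} applies.
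\end{proof}

\begin{thm}\label{thm:high}
If $0<\beta<3$ and $\beta\ne2$, then the $GSp_4$-system has no $\KMS_\beta$ state.
\end{thm}

\begin{proof}
Here $\zeta_p(\beta)=\infty$ by Lemma \ref{lem:zeta}, so \eqref{eq:mass} cannot hold for $F=\{p\}$.
\end{proof}

\subsection{Low temperature region and Gibbs states}
For $\beta>4$, Lemma \ref{lem:zeta} gives
\[
\zeta_\PP(\beta)=\frac{\zeta(\beta)\zeta(\beta-1)\zeta(\beta-2)\zeta(\beta-3)}{\zeta(2\beta-2)}<\infty .
\]

\begin{thm}\label{thm:low}
Let $\beta>4$. The extremal $\KMS_\beta$ states of the $GSp_4$-system are exactly the Gibbs states
\[
\phi_y(a)=\frac{\zeta(2\beta-2)\,\Tr\big(\pi_y(a)e^{-\beta H_y}\big)}{\zeta(\beta)\zeta(\beta-1)\zeta(\beta-2)\zeta(\beta-3)},\qquad y\in Y_\PP=G_\infty\times GSp_4(\hZ).
\]
More precisely, $\rho\mapsto\int\phi_y\,d\rho(y)$ is an affine bijection from the probability measures on $\Gamma\bs Y_\PP$ onto the $\KMS_\beta$ states.
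\end{thm}

\begin{proof}
For $y\in Y_\PP$ we have $G_y=S_\PP$, so $\Tr e^{-\beta H_y}=\zeta_\PP(\beta)$. Thus $\phi_y$ is a $\KMS_\beta$ state, and
\[
\phi_y(a)=\zeta_\PP(\beta)^{-1}\sum_{s\in\Gamma\bs S_\PP}\lambda(s)^{-\beta}a(1,sy)\qquad(a\in C_c(\mathcal G)).
\]
We have $sy\in Y_\PP$ only for $s\in\Gamma$. Hence the measure on $\Gamma\bs Y$ defined by $\int\phi_y\,d\rho$ restricts to $\zeta_\PP(\beta)^{-1}\rho$ on $\Gamma\bs Y_\PP$, and the map is injective.

Now let $\mu\in\E_\beta$. Letting $F$ increase to $\PP$ in \eqref{eq:mass} gives $\nu(Y_\PP)=\zeta_\PP(\beta)^{-1}$. Corollary \ref{cor:transport} with $f=1$ then gives $\nu(S_\PP Y_\PP)=1$. So \eqref{eq:decomp} holds for $F=\PP$ too. It says that the state attached to $\mu$ is $\int\phi_y\,d\rho$, where $\rho$ is the image of $\zeta_\PP(\beta)\nu|_{Y_\PP}$. Finally, the extreme probability measures are the point masses.
\end{proof}

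\subsection{The critical region}
We begin with existence. For $\beta>3$ let $\mu_{\beta,p}$ be the measure $\zeta_p(\beta)^{-1}|\lambda(m)|_p^\beta\,dm$ on $G(\Q_p)\subset M(\Q_p)$, where $dm$ is the Haar measure giving $G(\Z_p)$ mass $1$. By Lemma \ref{lem:zeta}, $\mu_{\beta,p}(M(\Z_p))=1$, so the restricted product $\mu_{\beta,f}=\prod_p\mu_{\beta,p}$ is a Radon measure on $M(\Af)$. An element $s\in G^+$ scales it by $\prod_p|\lambda(s)|_p^\beta=\lambda(s)^{-\beta}$. Let $dg$ be the Haar measure on $G_\infty$ with $\int c\,dg=1$, which exists by (S3). Then
\[
\mu_\beta=dg\times\mu_{\beta,f}\in\E_\beta,
\]
and we put $\nu_\beta=c\mu_\beta$.

For uniqueness we need one equidistribution statement. Fix $N\ge1$, and let $\Lambda$ be the image of $\Gamma(N)$ in $G_\infty$. Put
\[
V=\Sym_2(\R)\cong\R^3,\qquad L=N\Sym_2(\Z),\qquad
u(t)=\begin{pmatrix}1_2&t\\0&1_2\end{pmatrix},\qquad d_p=\diag(1,1,p,p).
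\]
Then $u(L)\subset\Gamma(N)$ and $d_pu(t)=u(t/p)d_p$ for $t\in V$. A function $\varphi$ on $\Lambda\bs G_\infty$ is \emph{uniformly continuous} if $\sup_x|\varphi(xb)-\varphi(x)|\to0$ as $b\to1$. Right translation preserves this property. Integrals over $\Lambda\bs G_\infty$ refer to the invariant probability measure.

\begin{lem}\label{lem:equi}
If $\varphi$ is bounded and uniformly continuous on $\Lambda\bs G_\infty$, then
\[
\alpha_p(\varphi):=p^{-3}\sum_{B\in L/pL}\varphi(d_pu(B))\longrightarrow\int\varphi\qquad\text{as }p\to\infty .
\]
\end{lem}

\begin{proof}
We first treat the continuous average. For $\psi$ bounded and uniformly continuous, let $\eta_p(\psi)$ be the mean of $\psi(u(t)d_p)$ over $t\in V/L$. Equivalently, it is the mean of $\psi(d_pu(t))$ over $t\in V/pL$. We claim that
\begin{equation}\label{eq:horo}
\eta_p(\psi)\longrightarrow\int\psi .
\end{equation}
Let $P\subset G_\infty$ be the subgroup of block lower triangular matrices, and let $O$ be a relatively compact open neighborhood of $1$ in $P$. The map $(t,b)\mapsto u(t)b$ is a diffeomorphism of $V\times P$ onto an open subset of $G_\infty$. So if $(t,b)$ is distributed on $[0,N)^3\times O$ according to normalized Haar measure, the point $\Lambda u(t)b$ has a density in $L^1(\Lambda\bs G_\infty)$. By Theorem \ref{thm:HM}, the mean of $\psi(u(t)bd_p)$ tends to $\int\psi$. Now $bd_p=d_p(d_p^{-1}bd_p)$, and this conjugation only divides the lower left block of $b$ by $p$. Hence that mean is arbitrarily close to $\eta_p(\psi)$, uniformly in $p$, once $O$ is small. This proves \eqref{eq:horo}.

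To prove the lemma we may assume that $\int\varphi=0$. Given $\varepsilon>0$, choose $\delta\in(0,N]$ such that $|\varphi(xu(t))-\varphi(x)|\le\varepsilon$ for all $x$ and all $t\in\Delta=[0,\delta)^3$. For $R\in\N$ put
\[
\psi_R(x)=\frac1R\sum_{j=1}^R\varphi\big(x\,u(jN1_2)\big).
\]
The average $\alpha_p$ is invariant under right translation by $u(L)$, so $\alpha_p(\varphi)=\alpha_p(\psi_R)$. The group $u(V)$ is abelian, so $|\psi_R(xu(t))-\psi_R(x)|\le\varepsilon$ for $t\in\Delta$. The cubes $B+\Delta$ with $B\in L/pL$ are disjoint and fill a proportion $(\delta/N)^3$ of $V/pL$. Therefore
\[
|\alpha_p(\varphi)|\le\alpha_p(|\psi_R|)\le\varepsilon+(N/\delta)^3\,\eta_p(|\psi_R|).
\]
By \eqref{eq:horo}, $\limsup_p|\alpha_p(\varphi)|\le\varepsilon+(N/\delta)^3\|\psi_R\|_2$. Expanding the square and using Theorem \ref{thm:HM} shows that $\|\psi_R\|_2\to0$ as $R\to\infty$. Since $\varepsilon$ was arbitrary, the lemma follows.
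\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:minor}
If $3<\beta\le4$, then every $\mu\in\E_\beta$ satisfies $\mu\ge e^{-1}\mu_\beta$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction.} Call $f\ge0$ on $Y$ a \emph{test function of level $N$} if it is bounded and $\Gamma$-invariant, depends on $m$ only through $m\bmod N$, and satisfies $\sup_{g,m}|f(gb,m)-f(g,m)|\to0$ as $b\to1$. A nonnegative $f\in C_c(\Gamma\bs Y)$ is the decreasing limit, along $N=1!,2!,\dots$, of the test functions $\max\{f(g,m'):m'\equiv m\bmod N\}$. By \eqref{eq:unfold} and \eqref{eq:scaling}, it is therefore enough to prove $\int_Yf\,d\nu\ge e^{-1}\int_Yf\,d\nu_\beta$ for test functions.

Fix $N$, and let $J$ be the set of primes dividing $N$. Each $T_n$ preserves the test functions of level $N$. So by \eqref{eq:decomp} with $F=J$, applied to $\mu$ and to $\mu_\beta$, it is enough to prove for such $f$ that
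\begin{equation}\label{eq:goal}
\int_{Y_J}f\,d\nu\ge e^{-1}\int_{Y_J}f\,d\nu_\beta .
\end{equation}

\emph{Step 2: the right side of \eqref{eq:goal}.} On $Y_J$ the reduction $k=m\bmod N$ lies in $G(\Z/N\Z)$, and by (S1) every element of this group occurs. Each $f(\cdot,k)$ is a function on $\Lambda\bs G_\infty$. Its integral is unchanged when $k$ is replaced by $\gamma k$ with $\gamma\in\Gamma$, since $f(g,\gamma k)=f(\gamma^{-1}g,k)$ and $\Gamma$ normalizes $\Gamma(N)$. By (S1) this integral depends only on $a=\lambda(k)$, and we call it $I_a$. Let $I$ be the average of $I_a$ over $a\in(\Z/N\Z)^\times$.

Under $\nu_\beta$ the set $Y_J$ has mass $\zeta_J(\beta)^{-1}$, and on it $k$ is uniformly distributed and independent of $g$. The average of $f(\cdot,k)$ over $k$ is $\Gamma$-invariant, so it has the same mean $I$ on $\Gamma\bs G_\infty$ as on $\Lambda\bs G_\infty$. Hence
\begin{equation}\label{eq:reference}
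\int_{Y_J}f\,d\nu_\beta=\zeta_J(\beta)^{-1}I .
\end{equation}

\emph{Step 3: one large prime.} Let $p\nmid N$. The $p^3$ matrices $d_pu(B)$ with $B\in L/pL$ lie in $S(p)$ and are congruent to $d_p$ modulo $N$. They represent distinct cosets in $\Gamma\bs S(p)$, because $d_pu(B)(d_pu(B'))^{-1}=u((B-B')/p)$. Fix $x=(g,m)\in Y_J$ and let $k=m\bmod N$. Since $f\ge0$,
\begin{equation}\label{eq:oneprime}
p^{-3}T_pf(x)\ \ge\ p^{-3}\sum_{B\in L/pL}f(d_pu(B)g,\,d_pk)\ =\ I_{p\lambda(k)}+o(1)\qquad(p\to\infty).
\end{equation}
The equality is Lemma \ref{lem:equi}, applied to the finitely many functions $f(\,\cdot\,g,k')$ with $k'\in G(\Z/N\Z)$. The error term may depend on $x$.

\emph{Step 4: a block of primes.} Since $\beta>3$, the weights $p^{3-\beta}$ tend to $0$. Since $\beta\le4$, their sum over each invertible class modulo $N$ diverges, by Theorem \ref{thm:Dir}. We can therefore choose finite sets $F_j$ of primes larger than $\max(j,N)$ such that
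\[
\lim_{j\to\infty}\ \sum_{p\in F_j,\ p\equiv a\ (N)}p^{3-\beta}=\frac1{|(\Z/N\Z)^\times|}\qquad\text{for every }a\in(\Z/N\Z)^\times .
\]
By \eqref{eq:zeta}, $\log\zeta_p(\beta)\sim p^{3-\beta}$ as $p\to\infty$, so $\zeta_{F_j}(\beta)\to e$. Put $\Phi_j=\sum_{p\in F_j}p^{-\beta}T_pf$. By \eqref{eq:oneprime}, $\liminf_j\Phi_j\ge I$ at every point of $Y_J$. Thus $(I-\Phi_j)^+$ tends to $0$ pointwise on $Y_J$, and it is bounded by $I$.

Apply \eqref{eq:decomp} with $F=F_j$ to $\one_{Y_J}f$, and keep only the terms with $n$ prime. For $p\notin J$ we have $T_p(\one_{Y_J}f)=\one_{Y_J}T_pf$ on $Y$, so
\[
\int_{Y_J}f\,d\nu\ \ge\ \int_{Y_{J\cup F_j}}\Phi_j\,d\nu\ \ge\ I\,\nu(Y_{J\cup F_j})-\int_{Y_J}(I-\Phi_j)^+\,d\nu .
\]
The last integral tends to $0$ by bounded convergence. By \eqref{eq:mass},
\[
\nu(Y_{J\cup F_j})=\zeta_J(\beta)^{-1}\zeta_{F_j}(\beta)^{-1}\longrightarrow e^{-1}\zeta_J(\beta)^{-1}.
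\]
Together with \eqref{eq:reference}, this proves \eqref{eq:goal}.
\end{proof}

\begin{thm}\label{thm:critical}
For each $\beta\in(3,4]$ the $GSp_4$-system has exactly one $\KMS_\beta$ state, the one defined by $\mu_\beta$.
\end{thm}

\begin{proof}
Let $\mu\in\E_\beta$, and let $\theta\le1$ be the largest number with $\mu\ge\theta\mu_\beta$. If $\theta<1$, then $(\mu-\theta\mu_\beta)/(1-\theta)\in\E_\beta$. Proposition \ref{prop:minor} then gives $\mu\ge(\theta+(1-\theta)/e)\mu_\beta$, contradicting the choice of $\theta$. So $\mu\ge\mu_\beta$. As $\nu(Y)=\nu_\beta(Y)=1$, the two measures agree on $Y$, and hence on $X$. Proposition \ref{prop:dict} completes the proof.
\end{proof}

\begin{remark}
Both values excluded in Lemma \ref{lem:singular} carry $\KMS_\beta$ states. For $\beta=2$ this was observed in \cite{Ab}. One places the Haar measure of $\Af^4$ on the matrices whose last three columns vanish, and multiplies by $dg$. An element $s\in G^+$ scales the result by $\det(s)^{-1}=\lambda(s)^{-2}$.

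For $\beta=3$, note that the compact open sets $n^{-1}M(\hZ)$ cover $M(\Af)$ and have $\mu_{\beta,f}$-measure $n^{2\beta}$. Hence $\mu_{\beta,f}$ converges vaguely along some sequence $\beta\downarrow3$. The limit gives $M(\hZ)$ mass $1$ and scales by $\lambda^{-3}$, so its product with $dg$ belongs to $\E_3$.

Consequently, for $\beta>0$ a $\KMS_\beta$ state exists if and only if $\beta=2$ or $\beta\ge3$. It was conjectured in \cite{Ab} that there is none for $\beta=1$ or $\beta=3$. The conjecture is true for $\beta=1$ and false for $\beta=3$.
\end{remark}

\end{document}
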